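# Query-Sample Tradeoffs for Multi-Dimensional Revenue Maximization

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how much data a seller needs to sell $d\ge2$ items to $n$ independent bidders whose values are arbitrarily correlated across items. Feasibility may be any downward-closed constraint, which covers additive, unit-demand and constrained-additive bidders. For fixed $d$ and values in $[0,1]$, we show that in every such environment $\tilde\Theta(n/\varepsilon^d)$ samples per bidder are necessary and sufficient for an exactly Bayesian incentive compatible mechanism to come within $\varepsilon$ of the optimal revenue.

We also show that pricing queries, each of which offers one bundle or lottery at one price, cannot stand in for these samples. Making $Q$ adaptive queries lowers the sample requirement by at most a factor $\mathrm{polylog}(Q/\varepsilon)$, so saving any fixed power of $\varepsilon$ takes $\exp(\varepsilon^{-\Omega(1)})$ queries. This holds even if a query reveals the buyer's exact value for the offer. The gap between queries and samples is polynomial for one item, and it becomes exponential as soon as there are two.

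## 1 Introduction

A seller who does not know the distribution of buyers' values must learn it from data. Since the work of Cole and Roughgarden [CR14], the amount of data needed for nearly optimal revenue has been a basic complexity measure in mechanism design. Two kinds of data have been studied.

- **Sample access.** The seller sees the full type of a fresh buyer.
- **Pricing-query access.** The seller makes one take-it-or-leave-it offer to a fresh buyer and sees whether it is accepted.

Both are well understood for a single item. With values in $[0,1]$, an auction for $n$ bidders takes $\tilde\Theta(n/\varepsilon^2)$ samples [GHZ19], and a price for one buyer takes $\tilde\Theta(1/\varepsilon^3)$ queries [LSTW23]. Jin, Tang, Wang and Zhang [JTWZ26] recently described how the two resources trade off for one item and one buyer. In each of the four distribution families they treat, one sample and polynomially many queries can replace all the other samples.

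With several items, the optimal mechanism has no simple description, and far less is known. For correlated item values the number of samples must be exponential in the number of items $d$ [DHN14]. Discretizing the types and combining [BCD20] with [COVZ21] leads to upper bounds of the form $(n/\varepsilon)^{O(d)}$. To our knowledge, neither the correct rate nor the value of queries was known.

> **The multi-dimensional tradeoff.** *With $n$ bidders, $d$ items and no assumption on a bidder's prior, how many samples does near-optimal revenue require, and how many of them can pricing queries replace?*

### 1.1 Learnability of Multi-Dimensional Revenue Maximization

We answer both questions up to logarithmic factors, for every fixed $d\ge2$ and every downward-closed environment. A learner has *loss $\varepsilon$* if, for every prior, its expected revenue is within $\varepsilon$ of the optimal Bayesian incentive compatible (BIC) revenue. It is *truthful* if it is exactly BIC even when each bidder knows the data drawn from her own prior. Section 2 gives the formal definitions.

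**Theorem 1.1 (Upper Bound).** *For each $d\ge2$ there is a constant $C$ such that, in every environment and for every $\varepsilon\in(0,1/2)$, some truthful learner has loss $\varepsilon$ using no queries and at most $Cn\varepsilon^{-d}\log^C(2n/\varepsilon)$ samples per bidder.*

**Theorem 1.2 (Query-Sample Lower Bound).** *For each $d\ge2$ there is a constant $c>0$ such that the following holds in every environment. Suppose a truthful learner has loss $\varepsilon\in(0,1/2)$ using $S$ samples and $Q$ queries per bidder. Put $\Gamma=\varepsilon\log^{4d+3}\big((Q+2)/\varepsilon\big)$. If $\Gamma\le c$, then*
$$S\ge c\,n/\Gamma^d .$$

**Corollary 1.3.** *Fix $d\ge2$ and let $\varepsilon$ be small.*

1. *With any budget of $\mathrm{poly}(1/\varepsilon)$ queries, including none, the sample complexity is $\tilde\Theta(n/\varepsilon^d)$.*
2. *For fixed $\eta\in(0,d]$, a learner with $S\le n\varepsilon^{-(d-\eta)}$ needs $Q\ge\exp\big(\Omega(\varepsilon^{-\eta/(d(4d+3))})\big)$.*

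Part 1 combines the two theorems. In part 2, either $\Gamma>c$ or $\Gamma^d\ge c\varepsilon^{d-\eta}$, and each inequality gives the claim.

| Setting (values in $[0,1]$) | Samples alone | Queries after one sample |
|---|---|---|
| One item, one buyer | $\tilde\Theta(\varepsilon^{-2})$ | $\tilde\Theta(\varepsilon^{-3})$, cf. [LSTW23] |
| $d\ge2$ items, $n$ bidders: earlier tools | $(n/\varepsilon)^{O(d)}$ | — |
| $d\ge2$ items, $n$ bidders: this paper | $\tilde\Theta(n\varepsilon^{-d})$ | at least $\exp(\Omega(\varepsilon^{-1/(4d+3)}))$ |

Thus two correlated items need essentially no more samples than one item, whereas their query complexity is exponential.

**Remark (Scope).** Constants and the powers of logarithms depend on $d$, and we make no claim about running time. As in the sample-based reductions of [HKM11, BH11, DHKN17], incentives are evaluated in expectation over the data of the *other* bidders. A query is a single offer, so Theorem 1.2 does not cover experiments that post a menu of several offers.

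### 1.2 Technical Overview

**Random rebates.** The optimal mechanism for the sample overfits. The classical remedy is to discount all prices by a factor $1-\varepsilon$ [BBHM08, DHN14, HN25]. Revenue is then controlled by a difference quotient of convex utility functions, which must be approximated to precision $\varepsilon^2$. These functions have entropy $\varepsilon^{-d}$ at that precision [Bro76], so a union bound gives exponent $d+2$.

We use a random discount that exceeds $h$ with probability about $\varepsilon/h$. If a menu's profit fluctuates because of buyers who are within $h$ of switching options, the larger discount wins those buyers and pays for the fluctuation. This gives exponent $d$, simultaneously for all menus and all production costs.

**Exact incentives with many bidders.** We use the replica–surrogate scheme of [HKM11, BH11, DW12], in the online form of [DHKN17]. Each bidder is hidden in a queue of samples, and every arrival requests an allocation from a rebated menu. Exponential shadow prices, as in online packing [DJSW11, AD15], keep the requests close to the allocations of the sample-optimal mechanism. The shadow prices play the role of the production costs above.

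Closeness is not enough, since exact truthfulness requires delivering each request exactly. We cover the difference by occasionally serving one bidder alone. The required probability is a distance that blows up near the facets of the allocation polytope, as in Funk and Hilbert geometry. We bound its total by dyadic matching, in the style of [Dud69], inside polylogarithmically many pieces of the polytope.

**Lower bound.** We start from a prior that is equal-revenue along each ray, so that many mechanisms are optimal. We add about $\varepsilon^{-d}$ small wave packets with unknown signs, and the optimal mechanism earns about $\varepsilon$ more by bending its utility function along the waves. The waves oscillate in the direction $(1,-1,0,\dots,0)$, whereas a query observes $a\cdot x$ for some $a\ge0$. Each such projection averages the waves out almost exactly. This is the instability of limited-angle tomography [Dav83]. The factor $n$ comes from making each bidder active with probability $\Theta(1/n)$, as in [CR14, GHZ19].

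### 1.3 Further Related Works

**Multi-item mechanisms from samples.** Gonczarowski and Weinberg [GW18] learn approximately BIC mechanisms from polynomially many samples when item values are independent. Brustle, Cai and Daskalakis [BCD20] extend this to graphical models through a robustness theorem. Cai, Oikonomou, Velegkas and Zhao [COVZ21] make such mechanisms exactly BIC, using a number of samples polynomial in the size of the type space. For one buyer, Hart and Nisan [HN25] show that revenue is Hölder-$\frac12$ in Wasserstein distance, which leads to exponent $2d$. Chaining has been used for profit maximization in bilateral trade [DDFS25].

**Richer queries.** For one item, Dai, Lin and Slivkins [DLS26] show that interval queries are as good as samples. Castiglioni, Lunghi and Marchesi [CLM26] learn multi-dimensional distribution functions from the feedback of fixed-price mechanisms.

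## 2 Preliminaries

We write $|a|=\|a\|_1$, $X=[0,1]^d$, and $\mathbf 1$ for the all-ones vector. Vector inequalities are coordinatewise. Hidden constants depend only on $d$.

### 2.1 Multi-Dimensional Revenue Maximization

Bidder $i$ has a type $x_i\in X$ drawn from an arbitrary distribution $\mu_i$, independently of the other bidders. An allocation is a matrix $z\in\{0,1\}^{n\times d}$, worth $z_i\cdot x_i$ to bidder $i$.

An *environment* is a downward-closed family of allocations in which no item goes to two bidders, and giving any one item to any one bidder is feasible. Arbitrary valuations over $k$ goods are the case $d=2^k-1$, with one item per nonempty bundle. Let $A_i$ be the convex hull of bidder $i$'s feasible bundles.

A mechanism induces an interim allocation $a_i(x)\in A_i$ and an interim payment $p_i(x)$. It is BIC, a term which for us includes individual rationality, if
$$a_i(x)\cdot x-p_i(x)\ge\max\{0,\ a_i(x')\cdot x-p_i(x')\}\qquad\text{for all }i,x,x'. \tag{1}$$
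Let $\mathrm{OPT}$ be the supremum of the revenue subject to (1) on the supports of the priors.

We always have $\sum_i\mathbb E|a_i(x_i)|\le d$. We may assume $0\le p_i\le|a_i|$, because a negative $\inf p_i$ can be subtracted from all of bidder $i$'s payments without violating (1).

Condition (1) says that there is a convex function $u_i$ on $\mathbb R^d$, nonnegative on the types, with $a_i(x)\in\partial u_i(x)$ and $p_i(x)=a_i(x)\cdot x-u_i(x)$. We may take all subgradients of $u_i$ to lie in $[0,1]^d$.

### 2.2 Learners

A sample from bidder $i$ is a fresh draw from $\mu_i$. A query to bidder $i$ names a vector $a\in[0,1]^d$ and a price $p$, draws a fresh $x\sim\mu_i$, and reveals whether $a\cdot x\ge p$. Our lower bound lets it reveal $a\cdot x$ itself.

A *learner* receives the bids and, in any adaptive order, uses at most $S$ samples and $Q$ queries per bidder. It outputs a feasible allocation and payments in $[0,d]$. Bidder $i$'s *record* is the list of draws from $\mu_i$ behind her samples and queries.

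**Definition 2.1.** A learner is *truthful* if, for all priors, every bidder $i$ and every value of her record, condition (1) holds for $i$ on all of $X$. Here the interim rule averages over the other bidders' types and records and over the learner's coins.

For $n=1$ this is the usual requirement that the learned mechanism be incentive compatible whatever the data.

### 2.3 Probability and Convexity

Let $\hat{\mathbb E}$ denote the mean over $S$ independent samples. Bernstein's inequality and the AM–GM inequality give the following.

**Claim 2.2.** *If $0\le\psi\le B$, $\alpha\in(0,1]$ and $u>0$, then with probability at least $1-2e^{-u}$,*
$$|\hat{\mathbb E}\psi-\mathbb E\psi|\le\alpha\,\mathbb E\psi+Bu/(\alpha S).$$

**Claim 2.3 ([Bro76]; see also [GS13]).** *For $\eta\in(0,1]$, the convex $1$-Lipschitz functions $X\to[-1,1]$ have an $\eta$-net in the supremum norm of size $\exp(O(\eta^{-d/2}))$.*

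## 3 Sample Complexity Upper Bound

### 3.1 Overview of the Section

In this section $\varepsilon$ is a power of two, $L=\log_2(n/\varepsilon)$, and $\varepsilon L$ is at most a small constant. We set
$$S=\lceil C_0\,n\varepsilon^{-d}L^{F+3}\rceil,$$
where $C_0$ is a large constant and $F=F(d)$ is defined in Step 2. We construct a truthful learner with $2S$ samples per bidder and loss $O(\varepsilon L)$. Rescaling $\varepsilon$ then proves Theorem 1.1.

Step 1 shows that rebated menus generalize. Step 2 delivers requested allocations exactly, provided they resemble those of a known mechanism. Step 3 uses shadow prices to enforce that resemblance.

### 3.2 Step 1: Random Rebates Generalize

A *menu* is a finite set of options $(a,p)$ with $a\in[0,1]^d$ and $0\le p\le|a|$. The null option $(0,0)$ is always available. A *cost* is any function $c\ge0$ on $[0,1]^d$ with $c(0)=0$. The *margin* of an option is $m=p-c(a)$.

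Let $h$ range over $\{\varepsilon,2\varepsilon,\dots,1/2\}$, and put
$$w_h=\frac{\varepsilon}{2h}\ \ (h<\tfrac12),\qquad w_{1/2}=3\varepsilon,\qquad Z=\sum_h\frac{w_h}{1-h},\qquad \delta=\frac{\varepsilon^2}{8}.$$
Since $\sum_hw_h=1+\varepsilon$, we have $1\le Z\le1+O(\varepsilon L)$.

The *rebated menu* is formed as follows.

1. Discard every option with $|a|\le\varepsilon/n$ or $m<\varepsilon|a|$.
2. Draw $h$ with probability $w_h/((1-h)Z)$, and then draw $\tau$ uniformly from $[0,h]$.
3. Offer each remaining $a$ at the price $p+\delta|a|-\tau m$.

**Lemma 3.1.** *Let $x^1,\dots,x^S$ be samples from a distribution $\mu$ on $X$. With probability at least $1-\varepsilon/n$, the following holds for all menus and all costs simultaneously. Let $(a^s,p^s)$ be a best option for $x^s$ in the menu. Let $(\tilde a,\tilde p)$ be the option that a fresh $x\sim\mu$ buys from the rebated menu. Then*
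$$Z\cdot\mathbb E[\tilde p-c(\tilde a)]\ \ge\ \frac1S\sum_s\big(p^s-c(a^s)-\varepsilon|a^s|\big)-\frac{2\varepsilon}n .$$

The linear dependence on $n$ requires approximating small allocations more finely than large ones. The next lemma does this.

**Lemma 3.2.** *For $\eta\in(0,1]$ there is a set of $\exp(O(L\eta^{-d/2}))$ functions on $X$ with the following property. Let $U(x)=\max\{0,\max_k(a_k\cdot x-b_k)\}$, where $a_k\in[0,1]^d$, $|a_k|>\varepsilon/n$ and $0\le b_k\le|a_k|$. Then the set contains $U^-$ and $U^+$ such that, on $X$,*
$$U(x-\eta\mathbf 1)\le U^-(x)\le U(x)\le U^+(x)\le U(x+\eta\mathbf 1).$$

*Proof.* Group the indices by the range $(\sigma/2,\sigma]$ containing $|a_k|$, where $\sigma$ is a power of two. There are $O(L)$ groups. Let $f_\sigma$ be the maximum of the affine functions in one group.

Claim 2.3 applied to $f_\sigma/\sigma$ gives an approximation $\tilde f_\sigma$ with error at most $\sigma\eta/4$. Moving $x$ by $\pm\eta\mathbf 1$ moves $f_\sigma$ in the same direction by at least $\sigma\eta/2$. Hence $U^\pm=\max\{0,\max_\sigma(\tilde f_\sigma\pm\sigma\eta/4)\}$ works. ∎

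*Proof of Lemma 3.1.* For each remaining option put $\pi=m-\varepsilon|a|\in[0,p]$. Taking the maximum over the remaining options, define
$$U_h(x)=\max\{0,\ \max(a\cdot x-p+h\pi)\},\qquad g_h=\frac{U_h-U_0}{h}\in[0,d].$$
Since $U_h$ is convex in $h$,
$$D_h:=g_{2h}-g_h=\frac{U_{2h}-2U_h+U_0}{2h}\ge0 .$$

If the option of $x^s$ remains, then $g_\varepsilon(x^s)$ is at least its value of $\pi$. Otherwise $p^s-c(a^s)-\varepsilon|a^s|\le\varepsilon/n$. It therefore suffices to show that
$$\hat{\mathbb E}g_\varepsilon\le Z\cdot\mathbb E[\tilde p-c(\tilde a)]+\varepsilon/n .$$
We use the decomposition $g_\varepsilon=g_{1/2}-\sum_{h<1/2}D_h$.

**Concentration.** Let $f=D_h$ if $h<1/2$ and $f=g_{1/2}$ if $h=1/2$. Put $\alpha_h=\varepsilon/(2h)$.

For $\eta=1,\frac12,\dots,\delta$, substitute the functions of Lemma 3.2 into $f$ with the appropriate signs. This gives $f^-_\eta\le f\le f^+_\eta$ with $f^+_\eta-f^-_\eta\le4d\eta/h$. Let $\varphi_\eta$ be the maximum of $0$ and all $f^-_{\eta'}$ with $\eta'\ge\eta$, and let $\varphi_{\delta/2}=f^+_\delta$. Then
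$$0\le\varphi_1\le\varphi_{1/2}\le\dots\le\varphi_\delta\le f\le\varphi_{\delta/2}.$$

The increment ending at $\varphi_\eta$ takes values in $[0,8d\eta/h]$. As the menu and cost vary, it ranges over a fixed set of $\exp(O(L\eta^{-d/2}))$ functions. Apply Claim 2.2 to each of them with $\alpha=\alpha_h$ and $u=O(L\eta^{-d/2})$, and sum the increments. With probability at least $1-\varepsilon/n$, for all $h$, menus and costs,
$$(1-\alpha_h)\,\mathbb Ef^-_\delta-\beta\ \le\ \hat{\mathbb E}f\ \le\ (1+\alpha_h)\,\mathbb Ef^+_\delta+\beta .$$
Because $d\ge2$, the error term satisfies
$$\beta=\sum_\eta\frac{8d\eta}{h}\cdot\frac{O(L\eta^{-d/2})}{\alpha_hS}=O\Big(\frac{L^2\varepsilon^{1-d}}S\Big)\le\frac{\varepsilon}{nL}.$$

**Summing over scales.** Define
$$B_h=\frac{\mathbb E[U_h(x)-U_0(x-\delta\mathbf 1)]}h,\qquad \omega_h=\mathbb E[U_h(x+\delta\mathbf 1)-U_h(x)].$$
By convexity, $\mathbb E[U_h(x)-U_h(x-\delta\mathbf 1)]\le\omega_h$ as well. Lemma 3.2 now gives
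$$\mathbb E(D_h)^-_\delta\ge B_{2h}-B_h-\frac{\omega_{2h}}{2h}-\frac{\omega_h}h,\qquad \mathbb E(g_{1/2})^+_\delta\le B_{1/2}+2\omega_{1/2}.$$
Use the upper deviation bound for $g_{1/2}$ and the lower one for each $D_h$. The coefficient of $B_h$ collects to exactly $w_h$, so
$$\hat{\mathbb E}g_\varepsilon\le\sum_h\Big(w_hB_h+\frac{3\omega_h}h\Big)+\frac\varepsilon n\le\sum_hw_h\Big(B_h+\frac1h\cdot\frac{6h}\varepsilon\,\omega_h\Big)+\frac\varepsilon n .$$

We have $6h/\varepsilon\ge1$ and $6h\delta/\varepsilon\le\varepsilon h-\delta$. As $U_h$ is convex and nondecreasing in $x$,
$$\frac{6h}\varepsilon\,\omega_h\le\mathbb E\big[U_h(x+(\varepsilon h-\delta)\mathbf 1)-U_h(x)\big].$$
Writing $V_\tau(x)=U_\tau(x+(\varepsilon\tau-\delta)\mathbf 1)$, we conclude that
$$\hat{\mathbb E}g_\varepsilon\le\sum_hw_h\,\frac{\mathbb E[V_h-V_0]}h+\frac\varepsilon n. \tag{2}$$

**Relating (2) to profit.** Expanding the definition shows that $V_\tau(x)$ is the utility of type $x$ at the prices $p+\delta|a|-\tau m$. For almost every $\tau$, its derivative in $\tau$ is the margin $m$ of the chosen option. For $\tau\le h$, the profit from that option is at least $(1-h)m$.

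Conditional on $h$, the expected profit is therefore at least $(1-h)\,\mathbb E[V_h-V_0]/h$. Averaging over $h$ shows that the sum in (2) is at most $Z\cdot\mathbb E[\tilde p-c(\tilde a)]$. ∎

### 3.3 Step 2: Delivering Requests Exactly

Fix a bidder and write $A=A_i$. This polytope is downward-closed and contains the unit vectors. Hence it has the form $\{a\ge0:\ell(a)\le1\ \forall\ell\in\mathcal L\}$, for finitely many linear functionals $\ell$ with coefficients in $[0,1]$.

We close $\mathcal L$ under setting coefficients to zero. Then
$$\ell(v)\le b\ \text{ for all }\ell\in\mathcal L\quad\Longrightarrow\quad v\le bz\ \text{ for some }z\in A, \tag{3}$$
because the positive part of $v$ satisfies the same inequalities. Only finitely many polytopes arise for each $d$, so $|\mathcal L|\le F$ for some $F=F(d)$.

Define the slacks $\xi_\ell(a)=1-(1-\varepsilon)\ell(a)\in[\varepsilon,1]$. Partition $\{a\in A:|a|>\varepsilon/n\}$ into $O(L^{F+1})$ *classes* by the dyadic ranges
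$$|a|\in(\sigma/2,\sigma],\qquad \xi_\ell(a)\in(\bar\xi_\ell/2,\bar\xi_\ell]\quad(\ell\in\mathcal L).$$
Give each class the norm $\|v\|=\max_\ell2|\ell(v)|/\bar\xi_\ell$.

**Lemma 3.3.** *Let $a$ and $y$ lie in one class. Then $\|a-y\|\le4\sigma$. Moreover, for $b=\min\{1,\|a-y\|\}$ there is $z\in A$ with*
$$(1-b)y+bz\ge(1-\varepsilon)a .$$

*Proof.* The slack ranges give $|\ell(a-y)|\le\bar\xi_\ell$, so $\|a-y\|\le2$. If $\sigma\le1/2$, then $|\ell(a-y)|\le\sigma$ and $\bar\xi_\ell\ge1/2$. In both cases $\|a-y\|\le4\sigma$.

If $b=1$, take $z=a$. Otherwise $\xi_\ell(y)-\xi_\ell(a)\le b\bar\xi_\ell/2\le b\,\xi_\ell(y)$, and so $\xi_\ell(a)\ge(1-b)(1-\ell(y))$. This rearranges to $\ell\big((1-\varepsilon)a-(1-b)y\big)\le b$. Now apply (3). ∎

By Auerbach's lemma, each class has linear coordinates in which $\|v\|_\infty\le\|v\|\le d\|v\|_\infty$. In these coordinates the class lies in a cube of side $4\sigma$. For $k=0,\dots,\log_2(1/\varepsilon)$, cut the class by the $2^{kd}$ dyadic subcubes, and call the pieces *cells of depth $k$*. Such a cell $r$ has diameter at most $4d\sigma2^{-k}$, and we give it the rate $\alpha_r=\varepsilon2^k\le1$.

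Let $R=O(L^{F+1}\varepsilon^{-d})$ bound the number of cells of any bidder, and put $\Lambda=2\ln(4dRn^2/\varepsilon)=O(L)$. A list of $S$ *requests* in $A$ is *covered* by a distribution $\rho$ on $A$ if its empirical distribution $\nu$ satisfies
$$\nu(r)\le(1+\alpha_r)\rho(r)+\frac{\Lambda}{\alpha_rS}\qquad\text{for every cell }r. \tag{4}$$

**Lemma 3.4.** *Fix independent random "surrogate" types, one per bidder, and a feasible allocation rule for them. Let $\rho_i$ be the law of surrogate $i$'s interim allocation. Then there are a number $\gamma\in[1-O(\varepsilon L),1]$ and a randomized procedure with the following properties.*

1. *The procedure takes from each bidder $i$ a list $(a_i^1,\dots,a_i^S)$ covered by $\rho_i$ and an index $I_i$. It outputs a feasible allocation.*
2. *Suppose the inputs of the bidders other than $i$ are independent, and each of their indices is uniform and independent of its list. Then, for every input of bidder $i$, her expected allocation is exactly $\gamma a_i^{I_i}$.*

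*Proof.* A *ticket* is either a surrogate type or a *solo* ticket carrying some $z\in A_i$. Its *value* is the surrogate's interim allocation or $z$, respectively.

**Matching.** Fix a bidder. Give each request mass $1/S$, and place each surrogate type at its interim allocation. Match as much request mass as possible to surrogate mass inside each deepest cell, then inside each parent cell, and so on. By (4), the request mass left unmatched by a cell $r$ is
$$(\nu(r)-\rho(r))^+\le\alpha_r\rho(r)+\Lambda/(\alpha_rS).$$

A request $a$ matched to $y$ takes the solo ticket of Lemma 3.3 with probability $b$, and the surrogate otherwise. An unmatched request $a\neq0$, including any request outside the classes, takes a solo ticket with probability $\min\{1,|a|\}$. That ticket carries $a/\min\{1,|a|\}\in A$. In all cases the expected ticket value is at least $(1-\varepsilon)a$, and the surrogate mass used is dominated by the surrogate law.

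We now bound the total solo mass. Let $\bar y=\mathbb E_{y\sim\rho}|y|$.

- Requests outside the classes use at most $\varepsilon/n$.
- Requests matched in the deepest cells use at most $8d\varepsilon\bar y$.
- Mass left by a cell of depth $k$ and then matched in its parent uses at most $8d\sigma2^{-k}$ per unit. The same bound holds for mass left by a cell of depth $0$.

Summing the last item over all cells, the total solo mass is at most
$$O\Big(\varepsilon L\bar y+\frac\varepsilon n+L^{F+1}\sum_k\frac{2^{k(d-2)}\Lambda}{\varepsilon S}\Big)\ \le\ b_i:=C_1\varepsilon\Big(L\bar y+\frac1n\Big).$$
The number $b_i$ does not depend on the list. Feasibility of the surrogate rule gives $\sum_ib_i=O(\varepsilon L)<1$.

**Fixing the ticket law.** Multiply all the assignment probabilities by $1-b_i$. Then assign the unused probability of the requests to unused surrogate mass and to solo tickets with $z=0$. We do this so that a uniformly chosen request holds a solo ticket with probability exactly $b_i$, and otherwise holds an exact draw from the surrogate law. Each request $a$ still has expected ticket value at least $(1-b_i)(1-\varepsilon)a$.

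**Allocating.** Each bidder draws the ticket of her request number $I_i$. If no ticket is solo, run the surrogate rule. If exactly one is solo, give its holder a feasible random bundle with mean $z$, and serve nobody else. Otherwise allocate nothing.

Under the hypothesis of part 2, the other bidders' tickets are independent and have the prescribed laws. So bidder $i$'s expected allocation $v$ equals her expected ticket value times $\prod_{i'\ne i}(1-b_{i'})$. The procedure can compute $v$, and
$$v\ge\gamma a_i^{I_i},\qquad\text{where }\gamma=(1-\varepsilon)\prod_{i'}(1-b_{i'}).$$
Finally, let her keep each item $j$ that she receives with probability $\gamma(a_i^{I_i})_j/v_j$. This is feasible by downward closure, and it makes the expectation exact. ∎

### 3.4 Step 3: Keeping the Requests Covered

The learner has three phases.

1. **Train.** Draw $S$ samples $x_i^s$ per bidder. In the *empirical instance*, bidder $i$'s type is a uniform index $s$, with value vector $x_i^s$. Compute an optimal BIC mechanism for this instance, with nonnegative payments and revenue $\widehat{\mathrm{OPT}}$. Its interim pairs $(a_i^s,p_i^s)$ form a menu $M_i$. Let $\rho_i$ be the law of $a_i^s$.

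2. **Queue.** For each bidder $i$, draw a uniform index $I_i$. Form a queue of $S$ arrivals, with her bid at position $I_i$ and fresh samples from $\mu_i$ elsewhere. Give each of her cells a shadow price $\lambda_r$, initially $\lambda^0=\varepsilon/(2R)$. Each arrival in turn takes a best option $(\tilde a,\tilde p)$ from a freshly rebated copy of $M_i$, with cost $c(a)=\sum_{r\ni a}\lambda_r$. After each arrival, update
$$\lambda_r\leftarrow\lambda_r\cdot\frac{1+\alpha_r\mathbb 1[\tilde a\in r]}{1+\alpha_r\rho_i(r)}.$$

3. **Deliver.** Apply Lemma 3.4 to the lists of chosen allocations and the indices $I_i$, with the empirical instance supplying the surrogates. Charge bidder $i$ the price chosen at position $I_i$, multiplied by $\gamma$.

**Lemma 3.5.** *The lists are always covered, and the learner is truthful.*

*Proof.* The price $\lambda_r$ rises only when an option in $r$ is chosen. That option was not discarded, so $\lambda_r\le c(a)\le p\le d$ at that moment. Hence $\lambda_r\le2d$ throughout. If $N_r$ arrivals choose an option in $r$, then
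$$N_r\ln(1+\alpha_r)\le S\alpha_r\rho_i(r)+\ln(2d/\lambda^0).$$
Since $\ln(1+\alpha_r)\ge\alpha_r/(1+\alpha_r)$, this implies (4).

Now condition on all training samples. The queue of a truthful bidder is an i.i.d. sequence independent of her index. Thus part 2 of Lemma 3.4 applies to bidder $i$, whatever her own queue contains.

The menu at position $I_i$ depends only on earlier arrivals, and not on her bid. If her bid selects $(\tilde a,\tilde p)$, she receives $\gamma\tilde a$ in expectation and pays $\gamma\tilde p\in[0,d]$. Bidding truthfully selects her best option, and its utility is nonnegative. ∎

### 3.5 Putting Everything Together

*Proof of Theorem 1.1.* We compare $\mathrm{OPT}$ with $\widehat{\mathrm{OPT}}$, and then $\widehat{\mathrm{OPT}}$ with the learner's revenue.

**The empirical optimum is large.** Take a BIC mechanism for the true priors with revenue at least $\mathrm{OPT}-\varepsilon$ and interim rules $(a_i^*,p_i^*)$, where $0\le p_i^*\le d$. By Claim 2.2 and a union bound over cells, with probability at least $1-\varepsilon/n$ every list $(a_i^*(x_i^s))_s$ is covered by the law of $a_i^*(x_i)$.

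On this event, apply Lemma 3.4 with the true types as surrogates and the empirical types as indices. It implements the interim rules $\gamma^*(a_i^*,p_i^*)$ in the empirical instance, for a fixed $\gamma^*\ge1-O(\varepsilon L)$. These rules are BIC.

The sum $\sum_i\hat{\mathbb E}p_i^*$ has mean at least $\mathrm{OPT}-\varepsilon$ and never exceeds $nd$. Therefore
$$\mathbb E\,\widehat{\mathrm{OPT}}\ge\mathrm{OPT}-O(\varepsilon L).$$

**The learner earns the empirical optimum.** With probability at least $1-\varepsilon$, the conclusion of Lemma 3.1 holds for every bidder's training sample. Fix such samples and a bidder $i$. Let $P_i$ and $\bar y_i$ be the averages of $p_i^s$ and $|a_i^s|$ over $s$.

The average of $c(a_i^s)$ is $\sum_r\lambda_r\rho_i(r)$. Since $Z\ge1$, each arrival satisfies, conditionally on the earlier ones,
$$\mathbb E[\tilde p]\ \ge\ \frac{P_i}Z-\varepsilon\bar y_i-\frac{2\varepsilon}n+\mathbb E\Big[\sum_r\lambda_r\big(\mathbb 1[\tilde a\in r]-\rho_i(r)\big)\Big].$$
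The last sum is exactly the change in the potential
$$\Phi=\sum_r\lambda_r\,\frac{1+\alpha_r\rho_i(r)}{\alpha_r}.$$
This potential is nonnegative and starts at no more than $2R\lambda^0/\varepsilon=1$.

Averaging over the $S$ positions, bidder $i$ pays at least $\gamma\,(P_i/Z-\varepsilon\bar y_i-2\varepsilon/n-1/S)$ in expectation. Now sum over $i$, using $\sum_iP_i=\widehat{\mathrm{OPT}}\le d$ and $\sum_i\bar y_i\le d$. The revenue is at least $\widehat{\mathrm{OPT}}-O(\varepsilon L)$.

Payments are nonnegative, so the failure event costs at most $d\varepsilon$. The total loss is $O(\varepsilon L)$, as required. ∎

## 4 Lower Bounds

### 4.1 Overview of the Section

We construct priors indexed by random signs. Lemma 4.1 shows that queries reveal almost nothing about the signs. Lemma 4.2 shows that knowing the signs increases revenue. Lemma 4.3 shows that a learner with few samples misses most of this increase. Notation is local to this section.

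### 4.2 The Hard Distributions

**The base prior.** Let $x^*=(2^{-1},\dots,2^{-d})$, whose subset sums differ by at least $2^{-d}$. Fix a bidder. Let $a^\circ$ be her best feasible bundle at $x^*$, and let $m=a^\circ\cdot x^*\in[1/2,1)$. The bundle $a^\circ$ remains uniquely best on
$$\Theta=\{\theta:\ a^\circ\cdot\theta=m,\ \|\theta-x^*\|_\infty\le2^{-d}/(4d)\}.$$

Under the base prior, the bidder is *active* with probability $q=1/(100n)$, and has type $0$ otherwise. An active type is $r\theta$, where $\theta$ is uniform on $\Theta$ and, independently, $r\in[1/2,1]$ satisfies $\Pr[r\ge t]=1/(2t)$.

Call the bidder *top* if $r=1$. Let $W$ be the expected maximum welfare of the top bidders.

Any rule satisfying (1), with utility $u$, has $p(r\theta)=r^2\frac{d}{dr}\big(u(r\theta)/r\big)$ for almost every $r$. Integrate this against the density $1/(2r^2)$ and add the atom at $r=1$. Under the base prior,
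$$\mathbb E[p\mid\text{active}]=\mathbb E_\theta\big[\tfrac12\,a(\theta)\cdot\theta-u(\theta/2)\big]. \tag{5}$$

Conditional on being active, the non-top part of the prior has a density $f_0$ that lies between two positive constants. Fix a cube $C$ of constant side, centered at $\frac34x^*$ and contained in the non-top region. We take it small enough that, on $C$,
$$|r-\tfrac34|\le\tfrac1{100},\qquad x_1-x_2\ge\tfrac18,\qquad \min_jx_j\ge2^{-d-1}.$$

**The perturbations.** Let $K\ge4$ be an integer. Let $\Psi$ be the density of a sum of $K$ independent uniform vectors in $[-1,1]^d$. It is even, supported on $[-K,K]^d$, and of class $C^2$, with all derivatives of order at most two bounded by $1$. Put
$$\vartheta(z)=4(z_1-z_2),\qquad\psi=\Psi\sin\vartheta,\qquad\chi=\Psi\cos\vartheta .$$

Choose $w>0$ with $2Kw$ at most the side of $C$, and choose $0<\lambda\le\min\{1,\frac12\inf f_0\}$. Pack into $C$ a number $N$ of order $(Kw)^{-d}$ of disjoint cubes $C_k$, with side $2Kw$ and centers $z_k$. Let
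$$g_k(x)=\lambda\,\psi\big((x-z_k)/w\big).$$
Since $\psi$ is odd, $\int g_k=0$. The hard prior replaces $f_0$ by $f_0+\sum_k\sigma_kg_k$. The signs $\sigma_k\in\{\pm1\}$ are uniform, and independent across cubes and bidders. The law of the top types does not depend on the signs.

### 4.3 Queries Reveal Almost Nothing

**Lemma 4.1.** *For every $a\ge0$, the laws of $a\cdot x$ under a hard prior and under the base prior differ by at most $q2^{-K}$ in total variation.*

*Proof.* Let $\nu$ be the complex measure with density $2^{-d}\exp(\mathrm i\vartheta)$ on $[-1,1]^d$. Since $\vartheta$ is linear, $\psi$ is the imaginary part of the density of $\nu^{*K}$.

We claim that the image of $\nu$ under $z\mapsto a\cdot z$ has total variation norm at most $1/2$. Coordinates $3,\dots,d$ only convolve the image with a probability measure, so we may ignore them. If $a_1=a_2=0$, the norm is $(\sin4)^2/16$.

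Otherwise, by symmetry and scaling, assume $a_1=1$ and $0\le a_2\le1$. The image is supported on $[-2,2]$. Its density at $y$ is
$$\frac14\int_{J_y}\exp\big(4\mathrm i\,(y-(1+a_2)z_2)\big)\,dz_2$$
for some interval $J_y$. This has modulus at most $1/8$, which proves the claim.

Taking images commutes with convolution, so the image of $\psi$ has norm at most $2^{-K}$. The lemma follows because $N\lambda w^d\le1$. ∎

### 4.4 Knowing the Signs Increases Revenue

**Lemma 4.2.** *There is a constant $c_1>0$ such that $\mathbb E_\sigma\mathrm{OPT}\ge W+c_1\lambda wK^{-2d}$.*

*Proof.* Fix a rule that maximizes welfare among the top bidders, and fix a bidder. Suppose she is treated as a top bidder with value $x$. Let $V(x)$ be her expected marginal contribution to the welfare, and let $G(x)$ be her expected bundle.

The function $V$ is convex, and $G(x)\in\partial V(x)$. Let $\kappa\le1/100$ be the probability that some other bidder is top. For $x=r\theta$,
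$$(1-\kappa)rm\le V(x)\le rm,\qquad G(x)\in(1-\kappa)a^\circ+\kappa A_i .$$

Put $\zeta=1/(400d)$, and define
$$\phi_k(x)=-\zeta'w^2\chi\big((x-z_k)/w\big),\qquad\phi=\sum_k\sigma_k\phi_k .$$
For a small constant $\zeta'>0$, we have $|\phi|\le\zeta$ and $\|\nabla\phi\|_\infty\le\zeta2^{-d}$, and the Hessian of $\phi$ has norm at most $2\zeta$. The following three functions are therefore convex:
$$\begin{aligned}
u_{\rm mid}&=\tfrac38\,a^\circ\cdot x-\tfrac14m+\zeta\|x\|_2^2+\phi,\\
u_{\rm high}&=V-\tfrac14\,a^\circ\cdot x-\tfrac9{16}m,\\
u_{\rm top}&=V-\tfrac{13}{16}m .
\end{aligned}$$
Let $u=\max\{0,u_{\rm mid},u_{\rm high},u_{\rm top}\}$.

On active types we have
$$|u_{\rm mid}/m-(\tfrac38r-\tfrac14)|\le\tfrac1{100},\qquad -\tfrac1{100}\le u_{\rm high}/m-(\tfrac34r-\tfrac9{16})\le0 .$$
Also $u_{\rm top}\le u_{\rm high}$ there, with equality at $r=1$. Hence $u=0$ at $r=1/2$ and at the origin, $u=u_{\rm mid}$ on $C$, and $u=u_{\rm top}$ at $r=1$.

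Give top types the interim allocation $G$. Give every other type $0$, $\nabla u_{\rm mid}$ or $G-\frac14a^\circ$, according to which of the first three pieces is largest. These are subgradients of $u$, so the payments $a\cdot x-u$ make the rule BIC.

**Feasibility.** We have $G-\frac14a^\circ\in\frac34A_i$. Moreover, $2\zeta x+\nabla\phi$ is nonnegative with $\ell_1$ norm at most $3/8$, so $\nabla u_{\rm mid}\in\frac34A_i$.

Serve the top bidders by the welfare-maximizing rule. Serve an active non-top bidder only when nobody else is active. This happens with probability more than $3/4$, so a rescaled lottery gives her the required interim allocation.

**Revenue.** By (5), the base part of the priors contributes exactly $W$. The perturbation contributes $q\sum_k\sigma_k\int p\,g_k$ for each bidder. On $C_k$, the payment $p$ is a function independent of the signs plus $\sigma_k(x\cdot\nabla\phi_k-\phi_k)$. The first part vanishes when we average over the signs.

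For the second part, substitute $x=z_k+wz$. The function $z\cdot\nabla\chi-\chi$ is even and $\psi$ is odd, so
$$\int(x\cdot\nabla\phi_k-\phi_k)\,g_k\,dx=-\zeta'\lambda w^{d+1}\int(z_k\cdot\nabla\chi)\,\psi\,dz .$$
We have $\chi\nabla\psi-\psi\nabla\chi=\Psi^2\nabla\vartheta$. Integration by parts therefore turns the right side into
$$2\zeta'\lambda w^{d+1}(z_{k,1}-z_{k,2})\int\Psi^2\ \ge\ \tfrac14\zeta'\lambda w^{d+1}(2K)^{-d},$$
where the inequality uses Cauchy–Schwarz. Summing over the $N$ cubes and the $n$ bidders proves the lemma. ∎

### 4.5 Few Samples Miss the Increase

**Lemma 4.3.** *There are constants $c_2,C_2>0$ such that the following holds. If $S\le c_2n(Kw)^{-d}$, then the revenue of any truthful learner, averaged over the signs, is at most*
$$W+C_2\lambda^2Kw\log(1/w)+dQ2^{-K}.$$

*Proof.* We first show that every payment rule satisfying (1) on $X$ obeys
$$\sum_k\Big|\int p\,g_k\Big|\le2d^2\lambda Kw. \tag{6}$$
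Suppose $u$ is smooth. Convexity and $\nabla u\in[0,1]^d$ give
$$\int_X|\partial_{jl}u|\le\tfrac12\int_X(\partial_{jj}u+\partial_{ll}u)\le1 .$$
Since $\nabla p=(\nabla^2u)\,x$, it follows that $\int_X|\nabla p|\le d^2$. Let $\bar p_k$ be the mean of $p$ on $C_k$. Using $\int g_k=0$ and the Poincaré inequality on a cube,
$$\Big|\int p\,g_k\Big|\le\lambda\int_{C_k}|p-\bar p_k|\le2\lambda Kw\int_{C_k}|\nabla p| .$$
Summing over $k$ gives (6). For general $u$, mollify; the payments converge boundedly almost everywhere.

**Removing the queries.** Fix a bidder $i$. Let $T_i$ be the expected value of the bundle she receives, counted only when she is top. By feasibility, $\sum_iT_i\le W$.

Consider a hybrid experiment in which the draws behind her queries come from her base prior, and everything else is unchanged. By Lemma 4.1, the two experiments can be coupled so that the learner sees the same answers except with probability $Qq2^{-K}$. Her expected payment and $T_i$ each change by at most $dQq2^{-K}$.

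In the hybrid experiment, condition on her record and on the other bidders' signs. Her interim rule is then fixed, and it satisfies (1) by truthfulness. Her own signs retain their posterior distribution given her samples. Let $\bar\sigma_k$ be the posterior mean of $\sigma_k$.

Type $0$ pays nothing, and $u\ge0$. By (5) and (6), her expected payment in the hybrid experiment is at most the hybrid value of $T_i$ plus
$$q\cdot2d^2\lambda Kw\cdot\mathbb E\max_k|\bar\sigma_k| .$$

**Bounding the posterior.** The likelihood factorizes over the cubes. Each sample in $C_k$ changes the log-odds of $\sigma_k$ by $O(\lambda)$. Hence $|\bar\sigma_k|=O(\lambda N_k)$, where $N_k$ is the number of her samples in $C_k$.

The variable $N_k$ is binomial with mean $O(Sq(Kw)^d)$, which is at most $1$ when $c_2$ is small. Therefore
$$\mathbb E\max_kN_k\le\ln\sum_k\mathbb E\exp(N_k)\le\ln N+2=O(\log(1/w)).$$
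Return to the true experiment and sum over the bidders. Since $nq=1/100$, the lemma follows. ∎

### 4.6 Putting Everything Together

*Proof of Theorem 1.2.* For a small constant $c_3>0$, set
$$K=\Big\lceil\log_2\frac{d(Q+8)}\varepsilon\Big\rceil,\qquad\lambda=c_3K^{-2d-2},\qquad w=\frac{4\varepsilon K^{2d}}{c_1\lambda}.$$
Then $Kw$ is of order $\varepsilon K^{4d+3}$, and hence of order $\Gamma$. The construction is therefore valid when $\Gamma\le c$ for a small constant $c$.

Lemma 4.2 gives $\mathbb E_\sigma\mathrm{OPT}\ge W+4\varepsilon$. Suppose that $S\le c_2n(Kw)^{-d}$. We have $dQ2^{-K}\le\varepsilon$. Also $w\ge\varepsilon$, so $\log(1/w)\le K$, and
$$C_2\lambda^2Kw\log(1/w)\le C_2c_3\,\lambda wK^{-2d}\le\varepsilon$$
when $c_3$ is small enough.

By Lemma 4.3, the learner earns at most $W+2\varepsilon$ on average over the signs. Its loss is then at least $2\varepsilon$ on some hard prior, a contradiction. Hence $S>c_2n(Kw)^{-d}=\Omega(n/\Gamma^d)$. ∎
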